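\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\def\EE{\mathbb E}
\def\RR{\mathbb R}
\def\N{\mathcal N}
\def\G{\mathcal G}
\def\F{\mathcal F}
\def\Hc{\mathcal H}
\def\T{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\title{Approximating the Capacity of Asymmetric Gaussian Diamond Networks Beyond the Cutset Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Gaussian diamond network, a source reaches its destination through $N$ parallel relays. The capacity is known within a constant when the relays are identical. For arbitrary gains, the best additive approximations have a gap of order $\log N$. When each relay has bounded SNR at the destination, this is the order of the largest possible capacity, so even the leading term has been unknown.

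We determine the capacity of all such networks within $O(\log\log N)$ by an explicit formula, with no restriction on the first-hop gains. For a completely general diamond network the gap is $O(\log\log N+\log\chi)$, where $\chi\le N$ is the least positive integer such that at most $\chi$ second-hop SNRs exceed $\chi$. The formula can be as small as half the cutset bound. It is approached by decoding the upper layers of a superposition code and amplifying the rest. The converse shows that, whatever the relays do, the noise they forward has nearly as much entropy as a Gaussian vector determined by their coarse descriptions.
\end{abstract}

\begin{IEEEkeywords}
Diamond Network, Gap to Capacity, Cutset Bound, Beamforming, Central Limit Theorem
\end{IEEEkeywords}

\section{Introduction}

Suppose that a source broadcasts to $N$ relays, which transmit to a destination over a multiple-access channel. This is the diamond network of Schein and Gallager \cite{SG}. Its capacity is unknown even for $N=2$, but general results on Gaussian networks \cite{ADT,LKEC} approximate it within a gap linear in $N$. Niesen and Diggavi \cite{ND} reduced the gap to $1.8$ bits for identical relays, and asked how far approximations that do not degrade with network size can be extended. For arbitrary gains, the best additive gaps are of order $\log N$ \cite{CO,SWF}, with $\frac12\log N$ obtained in \cite{LK}.

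A gap of this order is as large as the benefit of having many relays. If every relay has bounded SNR at the destination, the capacity is at most $\log N+O(1)$, and the results above do not identify its leading term. That term is known in special cases, such as those where amplify-and-forward meets the broadcast cut \cite{GV}. One obstacle is that all these approximations are measured against the cutset bound, which can be twice the capacity (see Section~\ref{sec:example}). Nor is it clear in advance that a better approximation exists. For general relay networks with gains at most one, Wydaeghe \cite{Wy} has shown that no algorithm estimates the capacity within $o(\log N)$.

The main result of this paper is an explicit formula for the capacity of the diamond network, accurate to $O(\log\log N)$ whenever the second-hop SNRs are bounded. The gains are otherwise arbitrary. The same accuracy holds if these SNRs are polylogarithmic in $N$, and if polylogarithmically many of them are unrestricted. When polynomially many relays have polynomially large second-hop SNR, our gap is again of order $\log N$, and that case remains open.

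Achievability combines decoding and amplification, as in \cite{RGK}, here with many layers and unequal relays. Most of the work is in the converse. Earlier improvements on the cutset bound concern relays with a noiseless link of their own \cite{WO,LO,BWO,GLL,KLC}. In our setting both hops are shared, and we must exclude structured codes that align the noises forwarded by different relays. We give the destination descriptions of the relays at many resolutions. We then show that the same covariance matrix bounds its remaining uncertainty from above and the entropy of the forwarded noise from below.

Several ingredients come from earlier work. Making descriptions so coarse that their penalties have a bounded sum, at a logarithmic price in resolution, is the quantization technique of \cite{CO,SWF,KOE}. We apply it to a genie. Trading information against the log-determinant of a conditional covariance is close to Eldan's measure decompositions \cite{El}. The genie's estimate is a multilevel Monte Carlo estimator \cite{Gi}. Passing from Wasserstein distance to entropy follows \cite{PW}, and transport inequalities were used for relay converses in \cite{BWO}.

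Section~\ref{sec:model} gives the model and some standard facts. Section~\ref{sec:main} states the results, and Section~\ref{sec:example} illustrates them on a network with two groups of relays. The proofs are in Sections~\ref{sec:converse} and~\ref{sec:proof} and the appendices.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Diamond Network}
Over a block of $d$ channel uses the source sends $X\in\RR^d$. Relay $i\in[1:N]$ observes $Y_i$ and sends $X_i$, a function of $Y_i$. The destination observes $V$. Here
$$Y_i=h_iX+Z_i,\qquad V=\sum_{i=1}^N g_iX_i+Z.$$
The noises are independent standard Gaussian vectors, and $\EE|X|^2\le d$, $\EE|X_i|^2\le d$. The gains $h_i,g_i\ge0$ are fixed and known to all nodes. Letting a relay wait for its whole block does not change the capacity $C$, since blocks can be pipelined.

Logarithms are natural unless a base is shown. The letter $c$ denotes absolute constants that may change from line to line. The letters $Z$ and $\Theta$, with any decorations, denote standard Gaussian vectors. We write $\|\cdot\|_1$ and $\|\cdot\|_F$ for the trace and Frobenius norms.

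\subsection{Background}
Let $\gamma$ be the standard Gaussian law on $\RR^d$ and $W_2$ the quadratic Wasserstein distance. We use four facts, none of which depends on $d$. For the first three see \cite{Ta,BGL}.

\begin{itemize}
\item[F1.] We have $W_2^2(\mu,\gamma)\le2D(\mu\|\gamma)$. If $R\sim\mu$, the divergence of $rR+\sqrt{1-r^2}Z$ from $\gamma$ is at most $r^2D(\mu\|\gamma)$.
\item[F2.] After adding independent $\N(0,\theta I)$ noise to two laws at distance $W_2$, their divergence is at most $W_2^2/(2\theta)$.
\item[F3.] If $\Theta,\Theta'$ have correlation $r$ in each coordinate, the Hermite expansion gives
$$\EE\langle f(\Theta),g(\Theta')\rangle=\langle\EE f,\EE g\rangle+\sum_{k\ge1}c_kr^k,$$
with $|c_k|^2\le\operatorname{Var}f\operatorname{Var}g$. Moreover, $\operatorname{Var}\EE[g(\Theta')|\Theta]\le r^2\operatorname{Var}g$.
\item[F4.] For laws with equal means and finite second moments, let $\zeta(\mu,\nu)$ be the supremum of $\int F\,d(\mu-\nu)$ over all $F$ with $1$-Lipschitz gradient. Then $W_2^2\le4\zeta$ \cite{BB}.
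\end{itemize}

The next lemma says that a description of a relay's observation tells little about $X$ to someone who has a much better observation.

\begin{lemma}\label{lem:info}
Let $T$ be generated from $Y=hX+Z$, and let $\epsilon^2=h^2/a'\le1/2$.

(a) If $U=X+\Theta/\sqrt{a'}$ with $\Theta$ independent of $(X,Y,T)$, then
$$I(X;T|U)\le2\epsilon^2I(Y;T|X).$$

(b) If $\tilde X=X+\Theta/\sqrt{a'}$ and $Z=\epsilon\Theta+\sqrt{1-\epsilon^2}Z'$, then
$$I(\tilde X;T|X)\le\epsilon^2I(Y;T|X).$$
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:info}.
\end{IEEEproof}

\section{Main Result}\label{sec:main}

For $S\subseteq[1:N]$ let $\eta_S=\max\{1,\,h_i:i\notin S\}$, and define
\begin{equation}\label{eq:Gamma}
\Gamma\triangleq\min_S\Big\{1+\sum_{i\notin S}h_i^2+\Big(\sum_{i\in S}g_i\min\{h_i,\eta_S\}\Big)^2\Big\}.
\end{equation}
For $G\ge1$, let $k_G$ be the number of relays with $g_i^2>G$.

\begin{theorem}\label{thm:main}
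For every diamond network and every $G\ge1$,
\begin{align*}
C&\ge\tfrac12\log\Gamma-\log\big(k_G+\log(2NG)\big)-c,\\
C&\le\tfrac12\log\Gamma+\tfrac12\log\big(G(1+k_G)\big)+c\log\log(16NG).
\end{align*}
\end{theorem}

The parameter $G$ is free. Let $\chi$ be the least integer $G\ge1$ with $k_G\le G$, so that $\chi\le N$. Taking $G=\chi$ gives the following.

\begin{corollary}\label{cor}
For every diamond network,
$$\big|C-\tfrac12\log\Gamma\big|\le\log(1+\chi)+c\log\log(16N).$$
In particular, $C=\frac12\log\Gamma+O(\log\log N)$ uniformly over all networks with bounded $g_i$.
\end{corollary}

The gap is thus $o(\log N)$ whenever $\chi=N^{o(1)}$, and it is never more than $O(\log N)$. The constants in our proof are large, and we have not tried to reduce them.

\begin{remark}
Up to a factor of $6$, $\Gamma$ can be found by examining $O(N^2)$ sets. If $S$ is optimal, use instead the set of all $i$ with $h_i>\eta_S$ or $g_i\sqrt\Gamma\le h_i$. For this set the first two terms of \eqref{eq:Gamma} total at most $2\Gamma$, and the last is at most $4\Gamma$. The set is specified by one threshold on $h_i$ and one on $g_i/h_i$.
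\end{remark}

The upper bound in Theorem~\ref{thm:main} follows from a more flexible statement.

\begin{theorem}\label{thm:converse}
Let $a,b,G\ge1$, and partition the relays into sets $\N_1,\N_2,\N_3$ such that
\begin{enumerate}
\item $\sum_{\N_1}h_i^2\le a$;
\item $h_i^2\le a$ and $g_i^2\le G$ on $\N_2$, and $\sum_{\N_2}h_i^2\le ab/G$;
\item $\sum_{\N_3}g_i\min\{1,h_i/\sqrt a\}\le\sqrt b$ and $\sum_{\N_3}g_i^2\le b$.
\end{enumerate}
Then $C\le\frac12\log(ab)+c\log\log(16NG)$.
\end{theorem}

Without $\N_2$, this resembles a cut with $\N_1$ on the destination side and $\N_3$ on the source side. The new feature is that $\N_2$ costs almost nothing, although its total first-hop SNR may be about $b$ times that of $\N_1$.

\section{Two-Group Network}\label{sec:example}

Take $n$ weak relays with $h_i=g_i=1$ and $\sqrt n$ strong relays with $h_i=n$, $g_i=1$. In \eqref{eq:Gamma}, the set of strong relays has value $2n+1$, and every set has value at least $n+1$. Hence
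$$C=\tfrac12\log n+O(\log\log n).$$

The cutset bound is about twice this. To see why, let $X,\Theta_0,\Theta_1,\dots,\Theta_n,\Theta'$ be independent standard Gaussian scalars. Let the strong relays send $\Theta'$, and let weak relay $i$ send $(\Theta_0+\Theta_i)/\sqrt2$. A cut with a strong relay on the destination side has value at least $\log n$. Any other cut, with $m$ weak relays on that side, has value at least
$$\tfrac12\log(1+m)+\tfrac12\log\Big(1+n+\frac{(n-m)^2}{2(m+1)}\Big)\ge\tfrac12\log\frac{n^2}2.$$

Informally, the cutset bound lets the weak relays use the received power levels between $n$ and $n^2$, and the strong relays those between $1$ and $n$. However, the noise amplified by the weak relays has power $n$ and fills the lower levels. They could clear the levels below $t$ by sending rare pulses of amplitude $\sqrt t$ on a common lattice, but their combined SNR would then drop to $n/t$. The proof that follows shows that no code escapes this trade-off. It treats all pulse sizes $t$ at once.

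\section{Proof of the Upper Bound}\label{sec:converse}

We prove Theorem~\ref{thm:converse}. Fix a code and put $A_i=g_iX_i$. Let
$$L=L_0+\lceil4\log_2(NG)\rceil,$$
where $L_0$ is a large absolute constant. By Fano's inequality, it suffices to show that
\begin{equation}\label{eq:goal}
I(X;V)\le\tfrac d2\log(ab)+cd\log L.
\end{equation}

If $b>N^2G$, move $\N_2$ into $\N_3$ and multiply $b$ by $4$. The hypotheses still hold, and the argument below applies with all sums over $\N_2$ empty and $K=0$. Otherwise, round $b$ up to a power of two. The \emph{scales} are $t=1,2,4,\dots,b$, and there are at most $L$ of them.

Split $\N_2$ into at most $L$ \emph{classes}. Relay $i$ belongs to the largest $\kappa\in[0:\lceil\log_2NG\rceil]$ with $h_i^2\le a2^{-\kappa}$. If class $\kappa$ has $n_\kappa>0$ relays, hypothesis 2 gives
\begin{equation}\label{eq:class}
n_\kappa G\,a2^{-\kappa}\le2ab.
\end{equation}
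Put $\lambda_{\kappa,t}=t/(n_\kappa G)$ and $\delta=L^{-26}$.

\subsection{Choosing the Descriptions}

Let $a_2=aL^{58}$. Introduce auxiliary observations $U^{(j)}=X+\Theta^{(j)}/\sqrt{a_2}$ with independent noises, and write $U_j=(U^{(1)},\dots,U^{(j)})$.

A \emph{$j$-family} consists of random variables $T_i^t$, one for each $i\in\N_2$ and each scale $t$. They are generated from $(Y_i,U_j)$ with independent randomness for different $i$, and $T_i^t$ contains $T_i^{2t}$. Define
\begin{align*}
y_i^t&=A_i-\EE[A_i|T_i^t,U_j],\\
\Sigma_{\kappa,t}&=\sum_{i\in\kappa}\EE[y_i^t(y_i^t)\T|U_j],\\
I_{\kappa,t}&=\sum_{i\in\kappa}I(Y_i;T_i^t|X,U_j),\\
\Psi_j&=\sum_{\kappa,t}\big(\EE\log\det(I+\Sigma_{\kappa,t})+\lambda_{\kappa,t}I_{\kappa,t}\big).
\end{align*}
Let $\Psi_j^*$ be the infimum of $\Psi_j$ over $j$-families. Constant descriptions show that $0\le\Psi_j^*\le L^3d$.

A $j$-family is also a $(j+1)$-family. Viewing it so leaves $I_{\kappa,t}$ unchanged and, by concavity, does not increase any log-determinant term. Hence $\Psi_j^*$ is nonincreasing, and some $j\le2L^{29}+1$ satisfies $\Psi_{j-1}^*-\Psi_{j+1}^*\le\delta d$.

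Fix this $j$ and a $(j-1)$-family with $\Psi_{j-1}\le\Psi_{j-1}^*+\delta d$. From now on we view it as a $j$-family and write $U=U_j$. Then
\begin{equation}\label{eq:near}
\Psi_j\le\Psi_j^*+2\delta d,\qquad\Psi_j-\Psi_{j+1}\le2\delta d,
\end{equation}
and $\lambda_{\kappa,t}I_{\kappa,t}\le2L^3d$. The family does not use $U^{(j)}$, so Lemma~\ref{lem:info}(a), applied given $U_{j-1}$, yields
\begin{equation}\label{eq:leak}
I(X;T_i^t|U)\le\frac{2h_i^2}{a_2}I(Y_i;T_i^t|X,U).
\end{equation}

Set $T_i^{1/2}=(Y_i,T_i^1)$ and $y_i^{1/2}=0$. The increment $\Delta_i^t=y_i^t-y_i^{t/2}$ is a function of $(T_i^{t/2},U)$, and $y_i^t=\sum_{t'\le t}\Delta_i^{t'}$. By orthogonality,
$$\sum_{i\in\kappa}\EE[\Delta_i^t(\Delta_i^t)\T|U]\preceq\Sigma_{\kappa,t}\preceq\Sigma_{\kappa,2t}$$
whenever the terms are defined. Both halves of the proof are expressed through the matrix
$$K\triangleq\sum_{\kappa,t}\Sigma_{\kappa,t}/t,$$
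which is a function of $U$.

\subsection{What a Genie Can Predict}

The genie $\G$ consists of $U$, the observations $Y_i$ for $i\in\N_1$, the descriptions $T_i^b$ for $i\in\N_2$, and the following sample. For each $i\in\N_2$ and each scale $t$, toss a coin $\xi_{it}$ with success probability $t/b$. On success, reveal a fresh copy of $T_i^{t/2}$, drawn independently from its law given $(X,U)$. The coins are revealed too.

We first bound $I(X;\G)$. We have
$$I(X;U)\le\tfrac d2\log(1+ja_2)\le\tfrac d2\log a+cd\log L.$$
The other parts of $\G$ are independent given $(X,U)$, so their conditional informations about $X$ are subadditive. Since
\begin{equation}\label{eq:full}
I(X;Y_i|U)\le\tfrac12h_i^2\,\EE|X-U^{(j)}|^2=\frac{h_i^2d}{2a_2},
\end{equation}
the set $\N_1$ contributes at most $d$. By \eqref{eq:class} and \eqref{eq:leak}, the sample of class $\kappa$ at a scale $t\ge2$ contributes at most
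$$\frac tb\cdot\frac{2a2^{-\kappa}}{a_2}\cdot\frac{4L^3d\,n_\kappa G}{t}\le16L^{-55}d.$$
The same bound holds for the descriptions $T_i^b$ of the class and, by \eqref{eq:full}, for its sample at $t=1$. Summing gives
\begin{equation}\label{eq:genie}
I(X;\G)\le\tfrac d2\log a+cd\log L.
\end{equation}

Next we predict $V$ from $\G$. The signals of $\N_1$ are known, as are the vectors $A_i-y_i^b$ for $i\in\N_2$. Estimate $\sum_{\N_2}y_i^b$ by $\sum_{i,t}(b/t)\xi_{it}\bar\Delta_i^t$, where $\bar\Delta_i^t$ is computed from the fresh copy. Given $(X,U)$, the error $E_2$ has mean zero and is a sum of independent terms. Therefore
$$\EE[E_2E_2\T|U]\preceq\sum_\kappa\Sigma_{\kappa,b}+\sum_{\kappa,t}\frac bt\Sigma_{\kappa,t}\preceq2bK.$$

For $i\in\N_3$ with $h_i^2\ge a$, estimate $A_i$ by zero. For the other $i\in\N_3$, put $\epsilon_i=h_i/\sqrt{a_2}$ and use $\phi_i(U^{(j)})$, where $\phi_i(u)$ is the mean of $A_i$ when $Y_i$ is replaced by $h_iu+\sqrt{1-\epsilon_i^2}Z'$. By F3, $\phi_i(U^{(j)})$ is within $\epsilon_ig_i\sqrt d$ of $\EE[A_i|X]$ in $L^2$. The vectors $A_i-\EE[A_i|X]$ are orthogonal. By hypothesis 3, the total error $E_3$ thus has $\EE|E_3|^2\le4bd$.

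The error in predicting $V$ is $E_2+E_3+Z$. Comparing with a Gaussian density of covariance $b(I+K)$ gives
\begin{equation}\label{eq:upper}
h(V|\G)\le\tfrac d2\log b+\tfrac12\EE\log\det(I+K)+cd.
\end{equation}

\subsection{Entropy of the Forwarded Noise}

Let $\F=(X,U,(T_i^b)_{i\in\N_2})$. For a positive definite matrix $B$ that is a function of $U$, define
$$\Hc(B)=h\Big(\sum_{i\in\N_2}A_i+B^{1/2}Z\,\Big|\,\F\Big).$$
Conditional independence gives $h(V|X,\G)\ge\Hc(I)$.

For $B'\succeq0$, the increment $\Hc(B+B')-\Hc(B)$ is the mutual information, given $\F$, between an added Gaussian vector of covariance $B'$ and the resulting sum. It can only grow if we reveal variables independent of that vector. In particular, it is nonincreasing in $B$, and
\begin{equation}\label{eq:incr}
0\le\Hc(B+B')-\Hc(B)\le\tfrac12\EE\log\det(I+B^{-1}B').
\end{equation}

The central lemma says that the relay noise already behaves as if it had a Gaussian component of covariance comparable to $\Sigma_{\kappa,t}$.

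\begin{lemma}\label{lem:smooth}
If $L^{54}\lambda_{\kappa,t}\le\tau\le L^{-4}$ and $B\succeq\tau(I+\Sigma_{\kappa,t})$, then
$$\Hc(B+\tau\Sigma_{\kappa,t})-\Hc(B)\le cL^{-4}d.$$
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:smooth}.
\end{IEEEproof}

Put $s_t=L^{58}t$. Let $\tau_1$ be the least number of the form $2^{-\ell}L^{-4}$, $\ell\ge0$, that is at least $L^{54}\lambda_{\kappa,t}$. If there is none, let $\tau_1=L^{-4}$. Since $\tau_1\le2L^{54}\lambda_{\kappa,t}$ and $\EE\tr\Sigma_{\kappa,t}\le n_\kappa Gd$, inequality \eqref{eq:incr} gives
$$\Hc(s_tI+\tau_1\Sigma_{\kappa,t})-\Hc(s_tI)\le L^{-4}d.$$
Now double $\tau$ from $\tau_1$ up to $L^{-4}$, applying Lemma~\ref{lem:smooth} with $B=s_tI+\tau\Sigma_{\kappa,t}$. There are at most $L$ steps. Increments are nonincreasing in $B$, so the resulting bounds add over classes. With $\Omega_t=L^{-4}\sum_\kappa\Sigma_{\kappa,t}$ we obtain
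\begin{equation}\label{eq:free}
\Hc(s_tI+\Omega_t)-\Hc(s_tI)\le cL^{-2}d.
\end{equation}

Write $K_t=\Omega_t/s_t$ and $\varphi(P)=\EE\log\det(I+P)$. By \eqref{eq:free} and \eqref{eq:incr},
\begin{align*}
&\Hc(2s_tI)-\Hc(s_tI)\\
&\quad\le\Hc(2s_tI+\Omega_t)-\Hc(s_tI+\Omega_t)+cL^{-2}d\\
&\quad\le\tfrac d2\log2+\tfrac12\big(\varphi(K_t/2)-\varphi(K_t)\big)+cL^{-2}d.
\end{align*}
At the top scale, \eqref{eq:free} gives
$$\Hc(s_bI)\ge\tfrac d2\log s_b+\tfrac12\varphi(K_b)-cd.$$
At the bottom, \eqref{eq:incr} gives $\Hc(I)\ge\Hc(s_1I)-\frac d2\log s_1$. Telescoping,
\begin{equation}\label{eq:tele}
2\Hc(I)\ge\varphi(K_b)+\sum_{t<b}\big(\varphi(K_t)-\varphi(K_t/2)\big)-cd.
\end{equation}

Define $R_b=K_b$ and $R_t=K_t/2+R_{2t}$. Since $K_{2t}\succeq K_t/2$, induction gives $R_t\succeq K_t$, and so $R_{2t}\succeq K_t/2$. For $P\succeq0$, the difference $\varphi(Q+P)-\varphi(Q)$ is nonincreasing in $Q$. Hence
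$$\varphi(R_t)-\varphi(R_{2t})\le\varphi(K_t)-\varphi(K_t/2).$$
The right side of \eqref{eq:tele} is therefore at least $\varphi(R_1)-cd$. As $R_1\succeq K/(2L^{62})$,
\begin{equation}\label{eq:lower}
h(V|X,\G)\ge\tfrac12\EE\log\det(I+K)-cd\log L.
\end{equation}

Finally, $I(X;V)\le I(X;\G)+h(V|\G)-h(V|X,\G)$. The log-determinants in \eqref{eq:upper} and \eqref{eq:lower} cancel, and \eqref{eq:genie} gives \eqref{eq:goal}.\hfill\IEEEQED

\section{Proof of Main Result}\label{sec:proof}

\subsection{Applying Theorem~\ref{thm:converse}}
Let $S$ attain \eqref{eq:Gamma} and put $\eta=\eta_S$, so that $\eta^2\le\Gamma$. Choose
$$a=(1+k_G)\eta^2,\qquad b=2G\Gamma/\eta^2.$$
Let $\N_1$ contain the relays with $h_i\le\eta$ and $g_i^2>G$. Let $\N_2$ contain those with $h_i\le\eta$ and $g_i^2\le G$ for which $i\notin S$ or $h_i\le g_i\sqrt\Gamma$. The remaining set $\N_3$ lies in $S$.

Hypothesis 1 is immediate. We have $\sum_Sg_i\min\{h_i,\eta\}\le\sqrt\Gamma$. This gives $\sum_{\N_2}h_i^2\le2\Gamma$, and hence hypothesis 2. It also gives the first half of hypothesis 3.

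For the second half, the relays of $\N_3$ with $h_i>\eta$ contribute at most $\Gamma/\eta^2$ to $\sum g_i^2$. The others have $g_i^2\le g_ih_i/\sqrt\Gamma$ and contribute at most $1$. Since $ab=2G(1+k_G)\Gamma$, the upper bound of Theorem~\ref{thm:main} follows.

\subsection{Decoding Some Layers and Amplifying the Rest}
For the lower bound we may assume $\Gamma\ge8$. Let $\beta(\alpha)=\sum_{i:h_i^2>\alpha}g_i$, and let $\alpha^*$ be the least $\alpha\in[1,\Gamma]$ with $\alpha\beta(\alpha)^2\le\Gamma/8$. We call this Case I. If there is no such $\alpha$, put $\alpha^*=\Gamma$ and call it Case II.

\emph{Levels.} Start from $\alpha_0=1$. While $\alpha_{j-1}<\alpha^*$, let $\alpha_j$ be the largest $\alpha\le\alpha^*$ with $\sum_{h_i^2\ge\alpha}g_i\ge\beta(\alpha_{j-1})/2$. Each step but the last more than halves $\beta$, and $\beta^2>1/8$ below $\alpha^*$. A halving from a value above $2N\sqrt G$ removes a relay with $g_i^2>G$. So there are $O(k_G+\log(2NG))$ steps.

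Insert as further levels all powers of two between $\max\{1,\Gamma/(16N)\}$ and $\alpha^*$. We obtain levels $1=\alpha_0<\dots<\alpha_\ell=\alpha^*$ with $m\triangleq\ell+1=O(k_G+\log(2NG))$. Insertion preserves the inequality
\begin{equation}\label{eq:beam}
\sum_{i:h_i^2\ge\alpha_j}g_i\ge\frac{\beta(\alpha_{j-1})}2\ge\sqrt{\frac{\Gamma}{32\alpha_{j-1}}},\quad1\le j\le\ell.
\end{equation}

\emph{Code.} Put $P_j=\min\{1,m/\alpha_j\}$ for $j\le\ell$, and $P_{\ell+1}=0$. The source superposes independent Gaussian codewords, with layer $j$ at power $P_{j-1}-P_j$. Layer $\ell+1$ is used only in Case I. Let $\Gamma_0=\Gamma/(192m^2)$ and $\nu=2/\Gamma_0$. Layer $j$ has rate
$$r_j=\Big[\tfrac12\log\frac{P_{j-1}+\nu}{P_j+\nu}-\frac1{2m}\Big]^+.$$
Relay $i$ successively decodes the layers $j\le\ell$ with $\alpha_j\le h_i^2$. It can do so because, for a nonempty such layer, $1/h_i^2\le P_j/m$.

\emph{Amplification, in Case I only.} Let $J=\{i:h_i^2\ge\Gamma/(8N)\}$. A relay in $J$ subtracts the layers it has decoded. Thanks to the inserted levels, its residual has power at most $3m\max\{1,h_i^2/\alpha^*\}$. Put
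$$\gamma_i=g_i\min\{1,\sqrt{\alpha^*}/h_i\},\qquad u_i^\circ=\min\{\gamma_i,h_i/\sqrt\Gamma\},$$
and $S=\{i\in J:\gamma_i<h_i/\sqrt\Gamma\}$. Evaluating \eqref{eq:Gamma} at $S\cup\{i:h_i^2>\alpha^*\}$ gives
$$\Gamma\le1+\frac\Gamma8+\sum_{J\setminus S}h_i^2+2\Big(\sum_S\gamma_ih_i\Big)^2+\frac\Gamma4.$$
So either $\sum_{J\setminus S}h_i^2\ge\Gamma/4$ or $\sum_S\gamma_ih_i\ge\sqrt{\Gamma/8}$. In both cases $\sum_Ju_i^\circ h_i\ge\sqrt\Gamma/4$.

Scale $u^\circ$ to a vector $u$ with $\sum_Ju_ih_i=\sqrt{\Gamma_0}$. Then $u_i\le\gamma_i/\sqrt{12m}$ and $\sum u_i^2\le\sum u_ih_i/\sqrt\Gamma\le1$. Relay $i$ forwards its residual so that it arrives with coefficient $u_i$. This takes power at most $1/4$.

\emph{Beamforming.} Amplification delivers each layer $j\le\ell$ with a coefficient in $[0,\sqrt{\Gamma_0}]$. The relays that decoded the layer retransmit it with a common multiplier, raising this coefficient to exactly $\sqrt{\Gamma_0}$. By \eqref{eq:beam}, each spends power at most $32\Gamma_0m/\Gamma$ per layer, and at most $1/6$ in total. The power constraints are therefore met.

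The destination sees $\sqrt{\Gamma_0}X$ in independent Gaussian noise of variance at most $2$, and decodes all layers successively. The unused tail power is $0$ in Case I, and is $P_\ell\le m/\Gamma\le1/\Gamma_0$ in Case II. Thus
$$\sum_jr_j\ge\tfrac12\log(\Gamma_0/3)-\tfrac12\ge\tfrac12\log\Gamma-\log m-c.$$
This completes the proof of Theorem~\ref{thm:main}.\hfill\IEEEQED

\section{Concluding Remarks}
We have determined the capacity of diamond networks with bounded second-hop SNRs, and arbitrary gains otherwise, within $O(\log\log N)$. The converse accounts for a cost that cuts do not see: relays that add their weak observations coherently also add their noise, and that noise occupies power levels that other relays could have used.

Two questions remain. We do not know whether $\log\log N$ can be replaced by a constant. We also do not know a sublogarithmic approximation when $\chi$ is polynomial in $N$. Relays then have enough power to place lattice signals far above the noise floor, and we do not claim that \eqref{eq:Gamma} stays accurate to $o(\log N)$ there.

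\appendices
\section{Proof of Lemma~\ref{lem:info}}\label{app:info}
Fix $X=x$ and use the coupling $Z=\epsilon\Theta+\sqrt{1-\epsilon^2}Z'$. Let $\mu_T$ be the law of $Z$ given $T$, so that $\EE D(\mu_T\|\gamma)=I(Y;T|X=x)$. Given $T$, the vector $\Theta$ has the law $\nu_T$ of $\epsilon R+\sqrt{1-\epsilon^2}Z''$ with $R\sim\mu_T$. Part (b) follows from the second half of F1.

For (a), let $Q(\cdot|u)$ be the law of $T$ when $Y$ is replaced by $hu+\sqrt{1-\epsilon^2}Z'$. This kernel does not depend on $x$, so
$$I(X;T|U)\le\EE D\big(P_{T|X}\,\|\,Q(\cdot|U)\big).$$
In the coupling above, $Q(\cdot|x+\Theta/\sqrt{a'})$ is the law of $T$ given $\Theta$. For fixed $x$, the right side is therefore $D(P_TP_\Theta\|P_{T\Theta})=\EE D(\gamma\|\nu_T)$. By F2 and F1,
$$D(\gamma\|\nu_T)\le\frac{\epsilon^2W_2^2(\gamma,\mu_T)}{2(1-\epsilon^2)}\le2\epsilon^2D(\mu_T\|\gamma).$$
Averaging over $T$ and $X$ proves (a).\hfill\IEEEQED

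\section{A Replacement Lemma}\label{app:repl}

\begin{lemma}\label{lem:poly}
Let $P(r)=\sum_kp_kr^k$, with $|p_k|\le(k+1)\alpha$ and $|P|\le v$ on $(-1,1)$. For $|r|\le1/(3L^2)$,
$$|P(r)-P(0)|\le3L^2|r|v+4\cdot2^{-L}\alpha.$$
\end{lemma}
\begin{IEEEproof}
On $[-\frac13,\frac13]$, the terms of degree above $L$ total at most $2\cdot2^{-L}\alpha$. By Markov's inequality for polynomials, the remaining polynomial has derivative at most $3L^2(v+2\cdot2^{-L}\alpha)$ on this interval.
\end{IEEEproof}

\begin{lemma}\label{lem:repl}
Let $w\in\RR^d$ be centered, with covariance $\Lambda$ and $v=\tr\Lambda$. Put $W=w+\sqrt\sigma Z'$ and $e=\EE|\EE[w|W]|^2$. Suppose that $\rho=\sqrt{\sigma/\theta}\le1/(3L^2)$, and that $F$ has $1$-Lipschitz gradient. Then
\begin{multline*}
\Big|\EE F(w+\sqrt\theta Z)-\EE F(\sqrt\theta Z)-\tfrac12\tr\big(\Lambda\,\EE\nabla^2F(\sqrt\theta Z)\big)\Big|\\
\le c\big(\sqrt{ev}+L^2\rho v+2^{-L}\sqrt{\sigma de}\big).
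\end{multline*}
\end{lemma}
\begin{IEEEproof}
Let $f=\nabla F$ and $\hat w(W)=\EE[w|W]$. Let $Z_r$ have correlation $r$ with $Z'$, the pair being independent of $w$. For $s\in[0,1]$, the vector $sw+\sqrt\theta Z_{s\rho}$ equals $sW$ plus noise independent of $(w,W)$. Hence
\begin{align*}
\tfrac{d}{ds}\EE F(sw+\sqrt\theta Z)&=\EE\langle w,f(sw+\sqrt\theta Z_{s\rho})\rangle\\
&=\EE\langle\hat w(W),f(sw+\sqrt\theta Z_{s\rho})\rangle.
\end{align*}
Since $f$ is $1$-Lipschitz, this differs by at most $\sqrt{ev}$ from $\Phi(s\rho)$, where $\Phi(r)=\EE\langle\hat w(W),f(\sqrt\theta Z_r)\rangle$.

We have $\Phi(0)=0$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}f(\sqrt\theta Z)\le\theta d$, so by F3 the power series of $\Phi$ has coefficients at most $\sqrt{e\theta d}$. Gaussian integration by parts, together with $\nabla\hat w=\Cov(w|W)/\sigma$, gives
$$P(r)\triangleq\rho\Phi'(r)=\EE\tr\big(\Cov(w|W)\nabla^2F(\sqrt\theta Z_r)\big).$$
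The first matrix is positive semidefinite and the second has norm at most one. Thus $|P|\le v$, and Lemma~\ref{lem:poly} applies with $\alpha=\sqrt{\sigma de}$.

At $r=0$ the two matrices are independent. So $P(0)$ is within $e\le\sqrt{ev}$ of $\tr(\Lambda\,\EE\nabla^2F(\sqrt\theta Z))$. Substitute these estimates in $\Phi(s\rho)=\rho^{-1}\int_0^{s\rho}P$ and integrate over $s$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
Fix $\kappa$ and $t$. All sums over $i$ run over class $\kappa$, and we drop that index. Put
$$M_t=I+\Sigma_t,\quad w_i=M_t^{-1/2}y_i^t,\quad\bar\Sigma=\sum_i\EE[w_iw_i\T|U].$$
Then $\bar\Sigma=M_t^{-1/2}\Sigma_tM_t^{-1/2}\preceq I$, so $\sum_i\EE|w_i|^2\le d$. Let
$$q=\tau L^4\le1,\qquad\sigma=\tau L^{-28}\ge L^{26}\lambda_t,$$
and $W_i=w_i+\sqrt\sigma Z_i'$ with independent noises.

Let $a_1=aL^{30}$. Split the noise of each relay as in Lemma~\ref{lem:info}(b), so that
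$$\tilde X_i=X+\tilde\Theta_i/\sqrt{a_1},\qquad Y_i=h_i\tilde X_i+\sqrt{1-h_i^2/a_1}\,Z_i''.$$
Write $O_i=(X,\tilde X_i,W_i)$. The first claim says that these variables predict almost none of $w_i$.

\begin{claim}\label{cl:pred}
$\sum_i\EE\big|\EE[w_i|T_i^t,O_i,U]\big|^2\le cL^{-24}d$.
\end{claim}
\begin{IEEEproof}
Fix a scale $t'\le t$. For each $i$, independently draw $O_i'$ from the law of $O_i$ given $(T_i^{t'/2},U)$. Append it to the descriptions at scales $t'$ and finer. The result is a $j$-family, and only the $(\kappa,t')$ term of $\Psi_j$ changes.

Put $\psi_i=\EE[\Delta_i^{t'}|T_i^{t'},O_i,U]$. The triples $(T_i^{t'/2},O_i,U)$ and $(T_i^{t'/2},O_i',U)$ have the same law. Hence $\Sigma_{t'}$ decreases by $\sum_i\EE[\psi_i\psi_i\T|U]$, while $I_{t'}$ increases by at most $\sum_iI(T_i^{t'/2};O_i|T_i^{t'},U)$. Concavity of $\log\det$ and \eqref{eq:near} give
\begin{multline}\label{eq:opt}
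\sum_i\EE|M_{t'}^{-1/2}\psi_i|^2\\
\le\lambda_{t'}\sum_iI(T_i^{t'/2};O_i|T_i^{t'},U)+2\delta d.
\end{multline}

Each information term is at most
$$I(T_i^{t'/2};X,\tilde X_i|U)+\EE|w_i|^2/(2\sigma).$$
The second parts contribute at most $\lambda_td/(2\sigma)\le L^{-26}d$ to \eqref{eq:opt}. For $t'\ge2$, by \eqref{eq:leak} and Lemma~\ref{lem:info}(b), the first parts contribute at most
$$3L^{-30}\lambda_{t'}I_{t'/2}\le12L^{-27}d.$$
For $t'=1$, each first part is at most $2L^{-30}d$, by \eqref{eq:full} and $I(\tilde X_i;Y_i|X)=-\frac d2\log(1-h_i^2/a_1)$. Also $\lambda_1n_\kappa\le1$. So \eqref{eq:opt} is at most $cL^{-26}d$ for every $t'$.

Now $y_i^t=\sum_{t'\le t}\Delta_i^{t'}$, the description $T_i^t$ is part of $T_i^{t'}$, and $M_{t'}\preceq M_t$. The claim follows from Jensen's inequality and the triangle inequality over at most $L$ scales.
\end{IEEEproof}

The second claim says that the noise covariance barely depends on the transmitted codeword once $U$ is known.

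\begin{claim}\label{cl:cov}
Let $\Sigma^X=\sum_i\EE[w_iw_i\T|X,U]$. Then
$$\EE\|\Sigma^X-\bar\Sigma\|_1\le cL^{-12}d.$$
\end{claim}
\begin{IEEEproof}
Define $Q_i(\tilde X_i)=\EE[w_iw_i\T|\tilde X_i,X,U]$. The function $Q_i$ depends on $U$ but not on $X$. Split it spectrally as $Q_i^\flat+Q_i^\sharp$, with $Q_i^\sharp$ carrying the eigenvalues above $1$. Given $(\tilde X_i,X,U)$, linear estimation of $w_i$ from $W_i$ reduces the second moment by $\tr Q_i^2(Q_i+\sigma I)^{-1}\ge\frac12\tr Q_i^\sharp$. By Claim~\ref{cl:pred},
$$\sum_i\EE\tr Q_i^\sharp\le cL^{-24}d.$$

Fix $(X,U)$. For a standard Gaussian $\tilde\Theta$, put $Q=\sum_iQ_i(X+\tilde\Theta/\sqrt{a_1})$, and define $Q^\flat$ likewise. Then $\EE Q=\Sigma^X$.

Write $U'=U^{(j+1)}=X+\Theta/\sqrt{a_2}$, and give $\Theta$ and $\tilde\Theta$ correlation $r_0=\sqrt{a_1/a_2}=L^{-14}$. Then $X+\tilde\Theta/\sqrt{a_1}$ is $U'$ plus independent noise. Hence $\hat Q=\EE[Q|\Theta]$ is a function of $(U,U')$ alone.

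Let $\Pi(\Theta)$ be the matrix sign of $\EE[Q^\flat|\Theta]-\EE Q^\flat$. Keeping this function fixed, let $P(r)=\EE\tr(\Pi Q^\flat)$ when the correlation is $r$. With $v=\EE\tr Q^\flat$ we have $|P|\le v$. Also $\|\Pi\|_F^2\le d$ and $\|Q^\flat\|_F^2\le N\tr Q^\flat$, so by F3 the coefficients of $P$ are at most $\sqrt{Ndv}$. Lemma~\ref{lem:poly} gives
\begin{align*}
\EE\big\|\EE[Q^\flat|\Theta]-\EE Q^\flat\big\|_1&=P(r_0)-P(0)\\
&\le3L^{-12}v+4\cdot2^{-L}\sqrt{Ndv}.
\end{align*}
Average over $(X,U)$, using $\EE v\le d$ and $2^{-L}\sqrt N\le L^{-12}$, and restore the terms $Q_i^\sharp$. This yields $\EE\|\hat Q-\Sigma^X\|_1\le cL^{-12}d$. Consequently $\Sigma'=\EE[\Sigma^X|U,U']$ satisfies
$$\EE\|\Sigma'-\Sigma^X\|_1\le2\,\EE\|\hat Q-\Sigma^X\|_1\le cL^{-12}d.$$

It remains to compare $\Sigma'$ with $\bar\Sigma$. The matrix $M'=I+\Sigma'-\bar\Sigma$ has mean $I$. Moreover, $M_t^{1/2}M'M_t^{1/2}$ dominates the matrix $I+\Sigma_{\kappa,t}$ appearing in $\Psi_{j+1}$. The second part of \eqref{eq:near} therefore gives $\EE\log\det M'\ge-2\delta d$. Apply
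$$x-1-\log x\ge\frac{(x-1)^2}{2\max\{1,x\}}$$
to the eigenvalues of $M'$, and then Cauchy--Schwarz. We get $\EE\|M'-I\|_1\le\sqrt{8\delta}\,d\le cL^{-13}d$.
\end{IEEEproof}

We now prove the lemma. Select each relay of the class by an independent coin $\xi_i$ with success probability $q$. Reveal the coins, the descriptions $T_i^t$ of the class, the signals of all unselected relays and all other classes, and a part of the Gaussian noise with covariance $B-\tau M_t$. This can only increase the increment to be bounded.

Given the revealed variables and $\F$, the selected $w_i$ are independent. Let $\mu_i$ and $\Lambda_i$ be the mean and covariance of $w_i$ given $(T_i^t,X,U)$, and put $R=\sum_i\xi_i(w_i-\mu_i)$. After multiplication by $M_t^{-1/2}$, the increment is at most the expectation of
\begin{equation}\label{eq:reduced}
h\big(R+\sqrt\tau Z+(\tau\bar\Sigma)^{1/2}Z'\big)-h\big(R+\sqrt\tau Z\big),
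\end{equation}
where entropies and distances now refer to the conditional law.

\emph{Replacing the summands.} Let $v_i=\tr\Lambda_i$, and let $e_i$ be the quantity $e$ of Lemma~\ref{lem:repl} for $w_i-\mu_i$. We have $\sum_i\EE v_i\le d$, and Claim~\ref{cl:pred} gives
$$\sum_i\EE(e_i+|\mu_i|^2)\le cL^{-24}d.$$
A Gaussian vector of covariance $\Lambda_i$ has $e=\tr\Lambda_i^2(\Lambda_i+\sigma I)^{-1}\le e_i$, because linear estimation is no better than optimal estimation.

Following Lindeberg, replace the selected summands by such Gaussians one at a time. At each step apply Lemma~\ref{lem:repl} to both versions, with $\theta=\tau/2$ and with the test function averaged over the other summands. The second-order terms cancel, and $\rho=\sqrt2L^{-14}$. By Cauchy--Schwarz, the expected $\zeta$-distance between $R+\sqrt{\tau/2}Z$ and $\N(0,\frac\tau2I+\sum_i\xi_i\Lambda_i)$ is at most
$$cq\big(L^{-12}d+2^{-L}\sqrt N\,d\big)\le cL^{-12}qd.$$

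\emph{Replacing the covariance.} Put $\Lambda_i^\flat=\sigma\Lambda_i(\Lambda_i+\sigma I)^{-1}$. Then $\|\Lambda_i-\Lambda_i^\flat\|_1\le e_i$ and $\|\Lambda_i^\flat\|_F^2\le\sigma v_i$. Given $(X,U)$, the matrices $\xi_i\Lambda_i^\flat$ are independent. The expected trace-norm deviation of their sum from its conditional mean is thus at most $\sqrt{d\cdot q\sigma d}=L^{-16}qd$. Also
$$\sum_i\EE[\Lambda_i|X,U]=\Sigma^X-\sum_i\EE[\mu_i\mu_i\T|X,U].$$
Together with Claim~\ref{cl:cov}, these estimates give
$$\EE\Big\|\sum_i\xi_i\Lambda_i-q\bar\Sigma\Big\|_1\le cL^{-12}qd.$$
The $\zeta$-distance between centered Gaussians is at most half the trace distance between their covariances. Let $\omega$ be the $W_2$ distance between $R+\sqrt{\tau/2}Z$ and $\N(0,\frac\tau2I+q\bar\Sigma)$. By F4,
\begin{equation}\label{eq:w2}
\EE\omega^2\le cL^{-12}qd=cL^{-8}\tau d.
\end{equation}

\emph{Passing to entropy.} Add independent Gaussian noise of covariance at least $\frac\tau2I$ to both of these laws. Call the results $R'$ and $\N(0,B')$, so that $B'\succeq\tau I$. Then
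\begin{align*}
h(R')={}&\tfrac12\log\det(2\pi eB')+\tfrac12\big(\EE|B'^{-1/2}R'|^2-d\big)\\
&-D\big(R'\,\|\,\N(0,B')\big).
\end{align*}
An optimal coupling bounds the absolute value of the middle term by $\omega\sqrt{d/\tau}+\omega^2/(2\tau)$. By F2, the divergence is at most $\omega^2/\tau$.

Apply this to both entropies in \eqref{eq:reduced}. By \eqref{eq:w2}, the expected errors are at most $cL^{-4}d$. The Gaussian terms differ by
$$\tfrac12\log\frac{\det(\tau I+(q+\tau)\bar\Sigma)}{\det(\tau I+q\bar\Sigma)}\le\frac{\tau d}{2q}=\tfrac12L^{-4}d.$$
This proves Lemma~\ref{lem:smooth}.\hfill\IEEEQED

\end{document}
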